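\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\allowdisplaybreaks

\begin{document}

\title[The affine Kostant partition function]
{The Affine Kostant Partition Function\\ and\\
Higher Rank Hecke-Rogers Identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate the Kostant partition function of every affine Lie algebra,
twisted or untwisted. The answer is a partial theta series with one summation
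variable for each dimension of the alcove, and its coefficients are explicit
theta quotients and Eisenstein series. This extends a formula of Kac and
Peterson to all ranks. As a consequence every string function has an expansion
of Hecke-Rogers type. The proof is a telescoping argument on the affine Weyl
group.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to extend the following two identities to affine root systems of
arbitrary rank.
\begin{align}
\frac{(q)_\infty^2}{(z)_\infty(z^{-1}q)_\infty}
&=\sum_{b=-\infty}^\infty z^b\sum_{m=0}^\infty(-1)^m q^{\frac12m(m+1)+bm}
\qquad(\abs q<\abs z<1),\label{eq:KP}\\
(q)_\infty^2
&=\sum_{n\ge2\abs m}(-1)^{n+m}q^{\frac12n(n+1)-\frac12m(3m-1)}.\label{eq:Rogers}
\end{align}
As usual $(a)_\infty=(a;q)_\infty=\prod_{k\ge0}(1-aq^k)$.
Equation \eqref{eq:Rogers} goes back to Rogers \cite{Ro} and Hecke \cite{He}.
Kac and Peterson \cite{KP80}, \cite{KP84} read \eqref{eq:KP} as an evaluation
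of the Kostant partition function of the affine Lie algebra $A_1^{(1)}$. They
deduced that every string function of that algebra, multiplied by
$(q)_\infty^3$, is one of Hecke's indefinite theta series. The simplest string
function gives \eqref{eq:Rogers}. Andrews \cite{An} based his constant term
method for such identities on the same expansion.

In rank $r$ the problem is to evaluate the partition function as an $r$-fold
partial theta series. Multiplying copies of \eqref{eq:KP} does not do this,
since it needs a copy for each positive root: $120$ of them for $E_8^{(1)}$,
where $r=8$. The formulas known to us have rank at most two. Besides
\cite{KP84}, there is the work of Bringmann, Creutzig and Rolen \cite{BCR} and
of Bringmann, Rolen and Zwegers \cite{BRZ} on Jacobi forms of negative index
in one variable. Bringmann, Kaszian, Milas and Zwegers \cite{BKMZ} treated a
related Jacobi form for $A_2$. Bringmann, Kaszian, Milas and Nazaroglu
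\cite{BKMN1} treated the parafermion characters of $A_2$ and $B_2$. Here we
solve the problem for every affine Lie algebra.

We need some notation. For the standard facts used below see \cite{Ka},
\cite{Ma}. Take an affine Lie algebra with simple roots
$\alpha_0,\dots,\alpha_r$, root lattice $Q$, roots $\Delta$, positive roots
$\Delta^+$ and null root $\delta=\sum a_i\alpha_i$. Let $W$ be its Weyl group
and $\eps$ the sign character. The \emph{Kostant partition function} $K$ and
its generating functions are given by
\[
\prod_{\alpha\in\Delta^+}(1-e^\alpha)^{-\mult\alpha}
=\sum_{\beta\in Q}K(\beta)e^\beta,
\qquad
K_\beta(q)=\sum_{n\in\Z}K(\beta+n\delta)q^n .
\]
We regard each $\beta\in Q$ as an affine function on
\[
E=\{x\in\operatorname{Hom}(Q,\R):\delta(x)=1\}.
\]
The invariant form makes $V=(Q\otimes\R)/\R\delta$ a Euclidean space of
dimension $r$. Let $\bar\beta$ be the image of $\beta$ in $V$, and let $\bar Q$
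be the lattice of these images. We identify $V$ with the translations of $E$
by the rule $\beta(x+y)=\beta(x)+(\bar\beta,y)$, so that $\bar\beta$ is the
gradient of $\beta$. The group $W$ acts on $E$ by isometries. Its fundamental
alcove $\{x:\alpha_i(x)>0\text{ for all }i\}$ is a simplex with vertices
$o_0,\dots,o_r$, where $\alpha_j(o_i)=0$ for $j\ne i$. A \emph{vertex} is any
point $wo_i$. We define a number $h$ and a point $c$ of the alcove by
\[
h=\tfrac12\sum_{i=0}^r a_i\abs{\bar\alpha_i}^2,
\qquad
\alpha_i(c)=\frac{\abs{\bar\alpha_i}^2}{2h}.
\]

Let $v$ be a vertex. The roots vanishing at $v$ form a finite root system
$\Delta_v$ of rank $r$. Put $\Delta_v^+=\Delta_v\cap\Delta^+$, and let
\begin{align*}
\rho_v&=\text{half the sum of the gradients of the roots in $\Delta_v^+$},\\
\ell(v)&=\text{the number of $\alpha\in\Delta^+$ with $\alpha(v)<0$},\\
P_v(\lambda)&=\text{the number of partitions of $\lambda\in\bar Q$ into
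gradients of roots in $\Delta_v^+$}.
\end{align*}
A \emph{wall} is a hyperplane of $V$ spanned by gradients of roots. A vector
$\eta\in V$ is \emph{generic} if it lies on no wall. A \emph{quasi-polynomial}
is a function on $\bar Q$ that is polynomial on each coset of a sublattice of
finite index. For generic $\eta$ there is a unique quasi-polynomial
$P_{v,\eta}$ that agrees with $P_v$ at all distant lattice points of a narrow
open cone about $\eta$. This is classical \cite{DM}, \cite{SV03}, and
Proposition \ref{prop:local} gives a formula for it. Finally, put
$(T_\alpha f)(\lambda)=f(\lambda-\bar\alpha)$ and
\begin{align}
H_{v,\eta}&=\prod_{\substack{\alpha\in\Delta\\ \alpha(v)>0}}
\bigl(1-q^{\alpha(v)}T_\alpha\bigr)^{-\mult\alpha}\,P_{v,\eta},\label{eq:Hdef}\\
e(\beta,v)&=\frac h2\abs{c-v}^2-\beta(v)-\frac{\abs{\rho_v}^2}{2h}.
\label{eq:edef}
\end{align}
All $q$-series below are formal Laurent series in a fractional power of $q$.

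Our generalization of \eqref{eq:KP} is

\begin{theorem}\label{thm:main}
For every affine Lie algebra, every $\beta\in Q$ and every generic $\eta$,
\begin{equation}\label{eq:main}
K_\beta(q)=\sum_{v}(-1)^{\ell(v)}q^{e(\beta,v)}
H_{v,\eta}\bigl(\bar\beta+h(c-v)-\rho_v\bigr),
\end{equation}
where $v$ runs over the vertices. The vertices fall into finitely many classes,
each consisting of the points of a lattice coset that lie in a relatively open
simplicial cone with apex $c$. The sign $(-1)^{\ell(v)}$, the vector $\rho_v$
and the function $H_{v,\eta}$ depend only on the class of $v$. The function
$H_{v,\eta}$ is a quasi-polynomial, and its coefficients are the combinations
of theta quotients and Eisenstein series given in \eqref{eq:Hformula}.
\end{theorem}

Thus each class contributes a partial theta series in at most $r$ variables.

\begin{cor}\label{cor:para}
Let $\Phi$ be the root system of a finite-dimensional simple Lie algebra of
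rank $r$. Every Fourier coefficient of
$\prod_{\alpha\in\Phi}(qe^\alpha)_\infty^{-1}$ is a finite combination of
partial theta series in at most $r$ variables, with coefficients built from
theta quotients and Eisenstein series.
\end{cor}

\begin{remark}
The constant term is the character of the universal parafermion vertex
algebra. The cases $A_2$ and $B_2$ are those of \cite{BKMN1}.
\end{remark}

\begin{proof}
Let $\rho$ be half the sum of the positive roots of $\Phi$. By Weyl's
denominator formula the coefficient of $e^\beta$ is
$(q)_\infty^r\sum_\sigma\eps(\sigma)K_{\beta+\sigma\rho-\rho}(q)$. Here $\sigma$
runs over the Weyl group of $\Phi$, and $K$ belongs to the untwisted affine
algebra. Now apply Theorem \ref{thm:main}.
\end{proof}

In type $A$ a single polynomial is enough. Let
\[
\vartheta(x)=(e^{x/2}-e^{-x/2})
\frac{(qe^x)_\infty(qe^{-x})_\infty}{(q)_\infty^2}
=x\exp\Bigl(-2\sum_{k\ge1}G_{2k}\frac{x^{2k}}{(2k)!}\Bigr),
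\]
where $G_{2k}=-B_{2k}/4k+\sum_{m\ge1}\sigma_{2k-1}(m)q^m$ is the Eisenstein
series. With $x_n=0$, and with the rightmost residue taken first, define
\begin{equation}\label{eq:Fdef}
F_n(y_1,\dots,y_{n-1})=\Res_{x_1=0}\cdots\Res_{x_{n-1}=0}
\frac{e^{y_1x_1+\dots+y_{n-1}x_{n-1}}}
{\prod_{1\le i<j\le n}\vartheta(x_i-x_j)} .
\end{equation}
This is a polynomial in the $y_i$ and the $G_{2k}$.

\begin{theorem}\label{thm:A}
For $A_{n-1}^{(1)}$ let $\beta=(b_1,\dots,b_n)\in\Z^n$, with $\sum b_i=0$, be an
element of the finite root lattice. Then
\begin{equation}\label{eq:A}
\begin{split}
(q)_\infty^{n^2-1}K_\beta(q)=\sum_{m_1,\dots,m_{n-1}\ge0}
&(-1)^{(n-1)\abs m}\sgn(\sigma)\,
F_n(\lambda_{\sigma(1)},\dots,\lambda_{\sigma(n-1)})\\
&\times q^{\sum_{1\le i<j\le n}\binom{m_i-m_j+1}{2}+\sum_i b_im_i}.
\end{split}
\end{equation}
Here $m_n=0$, $\abs m=\sum m_i$ and
$\lambda_i=b_i+nm_i-\abs m+\frac{n+1}2-i$. The permutation $\sigma\in S_{n-1}$
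lists the indices so that $m_{\sigma(1)}\ge\dots\ge m_{\sigma(n-1)}$, with the
smaller index first in case of a tie.
\end{theorem}

The first three polynomials are
\begin{equation}\label{eq:F234}
F_2=1,\qquad F_3=y_1,\qquad F_4=\tfrac16(y_1+3y_2)(y_1^2+6G_2).
\end{equation}
The case $n=2$ is \eqref{eq:KP}. An Eisenstein series first appears when $n=4$.
In that case $\beta=0$ gives
\[
K_0(q)=\frac{1-q+22q^2+\cdots}{(q)_\infty^{15}}=1+14q+142q^2+\cdots,
\]
in agreement with a direct count of the partitions of $\delta$ and $2\delta$.

The generalization of \eqref{eq:Rogers} is Theorem \ref{thm:string} below. It
writes every string function as an indefinite theta series of signature $(r,r)$
with the weights $H_{v,\eta}$. As a special case, Corollary \ref{cor:eta} gives
such an expansion of $(q)_\infty^{n(n-1)}$ for each $n\ge2$.

\section{Origin of the expansion}\label{sec:origin}

The shape of \eqref{eq:main} can be seen in a short, well-known proof of
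\eqref{eq:KP}. Write
\[
\frac{\Psi(z)}{1-z}=\sum_b k_bz^b,\qquad
\Psi(z)=\frac1{(q)_\infty(zq)_\infty(z^{-1}q)_\infty}.
\]
Since $\Psi(z)=\Psi(z^{-1})$ we have $k_b+k_{-b-1}=\Psi(1)$. Invariance of
$\Psi(z)/(1-z)$ under $z\mapsto q/z$ gives $k_{-b}=q^bk_b$. Hence
\[
k_b+q^{b+1}k_{b+1}=(q)_\infty^{-3},
\]
and \eqref{eq:KP} follows by iteration.

The argument has two steps. First, reflected copies of the partition function
of the finite root system $A_1$ add up to a constant. Second, the resulting
relations, one at each vertex on a half-line, telescope. In this section we
carry out the second step in any rank. The first is the subject of Section
\ref{sec:finite}.

Let $\hat\rho$ be an affine Weyl vector, so that
$(\hat\rho,\alpha_i)=\frac12\abs{\bar\alpha_i}^2$ and $(\hat\rho,\delta)=h$. Then
$s(w)=\hat\rho-w\hat\rho$ is the sum of the positive roots $\alpha$ with
$w^{-1}\alpha<0$. The reflected copies of $K$ are
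\begin{equation}\label{eq:Kw}
K^w(\beta)=\eps(w)\,K\bigl(w^{-1}(\beta+s(w))\bigr)\qquad(w\in W).
\end{equation}
The following formula is standard; compare \cite{Ma}.

\begin{prop}\label{prop:quad}
Let $\Lambda$ be a dominant integral weight and let
$\kappa=(\Lambda+\hat\rho,\delta)$. Define $c_\Lambda\in E$ by
$\alpha(c_\Lambda)=(\Lambda+\hat\rho,\alpha)/\kappa$. Then for $w\in W$ and
$x\in E$,
\[
\bigl(\Lambda+\hat\rho-w(\Lambda+\hat\rho)\bigr)(x)
=\frac\kappa2\bigl(\abs{x-wc_\Lambda}^2-\abs{x-c_\Lambda}^2\bigr).
\]
In particular, for $\Lambda=0$,
\begin{equation}\label{eq:squad}
s(w)(x)=\frac h2\bigl(\abs{x-wc}^2-\abs{x-c}^2\bigr).
\end{equation}
\end{prop}

\begin{proof}
Each side, written as $f_w(x)$, satisfies
$f_{ww'}(x)=f_w(x)+f_{w'}(w^{-1}x)$. So we may assume that $w$ is the reflection
in $\alpha_i$. The left side is then $n_i\alpha_i(x)$, where
$n_i=2\kappa\alpha_i(c_\Lambda)/\abs{\bar\alpha_i}^2$. Also
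$wc_\Lambda=c_\Lambda-n_i\bar\alpha_i/\kappa$, so the right side is
\[
n_i(\bar\alpha_i,x-c_\Lambda)+\frac{n_i^2\abs{\bar\alpha_i}^2}{2\kappa}
=n_i\alpha_i(x).\qedhere
\]
\end{proof}

\begin{cor}\label{cor:finite}
For fixed $\beta$, only finitely many $w$ have $K^w(\beta)\ne0$.
\end{cor}

\begin{proof}
If $K(\mu)\ne0$ then $\mu(c)\ge0$. For $\mu=w^{-1}(\beta+s(w))$, equation
\eqref{eq:squad} gives $\mu(c)=\beta(wc)-\frac h2\abs{wc-c}^2$. This is negative
unless $wc$ lies in a bounded set.
\end{proof}

We write $\cone(S)$ for the closed convex cone generated by $S$. Let
$d_j(w)=\pm1$ be the sign of the root $w\alpha_j$. For $0\le i\le r$ and generic
$\eta$ define
\[
M_i(w,\eta)=
\begin{cases}
\prod_{j\ne i}d_j(w),&\text{if }
\eta\in\cone\bigl(d_j(w)\,\overline{w\alpha_j}:j\ne i\bigr),\\
0,&\text{otherwise}.
\end{cases}
\]
The device of flipping the edges of a cone at the cost of a sign is due to
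Lawrence \cite{La} and Varchenko \cite{Va}.

\begin{prop}\label{prop:global}
The sum $\sum_{i=0}^rM_i(w,\eta)$ is $1$ if $w=1$, and $0$ otherwise.
\end{prop}

\begin{proof}
Write $d_j=d_j(w)$. The vectors $y_j=\overline{w\alpha_j}$ span $V$, and up to a
scalar their only relation is $\sum a_jy_j=0$, with all $a_j>0$. So the solutions
of $\eta=\sum x_jy_j$ are
\[
x_j=a_j(t-t_j)\qquad(t\in\R)
\]
for certain real numbers $t_0,\dots,t_r$. These are distinct because $\eta$ is
generic. It follows that $M_i(w,\eta)\ne0$ exactly when $d_j(t_i-t_j)>0$ for all
$j\ne i$. This says that the interval
\[
I=\{t:d_j(t-t_j)>0\text{ for all }j\}
\]
is nonempty and has $t_i$ as an endpoint. In that case
$M_i(w,\eta)=d_i\prod_jd_j$, where $d_i=1$ at a left endpoint and $d_i=-1$ at a
right endpoint.

If $w=1$ then every $d_j$ is $1$, so $I$ is a half-line and the sum is $1$. If
$w\ne1$ then some $d_j$ is $-1$. Some other $d_j$ is $1$, because
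$\sum a_jw\alpha_j=\delta$. So $I$ is empty or bounded, and the sum is $0$.
\end{proof}

Together with Corollary \ref{cor:finite} this gives the finite identity
\begin{equation}\label{eq:tele}
K(\beta)=\sum_{i=0}^r\sum_{w\in W}M_i(w,\eta)K^w(\beta).
\end{equation}
We will collect its terms according to the vertex $wo_i$.

\section{A signed sum for the partition function of a finite root system}
\label{sec:finite}

Fix $i$. In this section $\Phi\subset\bar Q$ is the root system formed by the
gradients of $\Delta_{o_i}$. We write $\Phi^+$ for its positive roots,
$\gamma_1,\dots,\gamma_r$ for its simple roots, and $P=P_{o_i}$. Its Weyl group
is the stabilizer $W_i$ of $o_i$. For $u\in W_i$ we abbreviate $M_i(u,\eta)$ to
$M(u)$, and we let $d_j(u)$ be the sign of $u\gamma_j$.

Write $[C]$ for the indicator function of a closed polyhedral cone $C$, and
$C^*$ for the dual cone. We use two standard facts \cite[Chapters 5 and 8]{Ba}.

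\begin{lemma}\label{lem:val}
\textup{(i)} The map $[C]\mapsto[C^*]$ preserves linear relations.

\textup{(ii)} There is a linear map from the span of the $[C]$ to rational
functions of $x$ with the following values. If $C$ contains a line, it sends
$[C]$ to $0$. Otherwise it sends $[C]$ to the rational function given by
$\int_Ce^{-(\xi,x)}\,d\xi$ where this integral converges.
\end{lemma}

\begin{prop}\label{prop:cones}
Let $\tau\subset\Phi^+$ be linearly independent, and choose a sign $s_\alpha$ for
each $\alpha\in\tau$. Let $U$ be the set of $u\in W_i$ such that $u^{-1}\alpha$
has sign $s_\alpha$ for all $\alpha\in\tau$. Then
\[
\sum_{u\in U}M(u)=
\begin{cases}
\prod_{\alpha\in\tau}s_\alpha,&\text{if }\eta\in\cone(\tau),\\
0,&\text{otherwise}.
\end{cases}
\]
\end{prop}

\begin{proof}
The cone $O=\{x:s_\alpha(\alpha,x)\ge0\text{ for }\alpha\in\tau\}$ is the union
over $u\in U$ of the Weyl chambers
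$C_u=\{x:(u\gamma_j,x)\ge0\text{ for all }j\}$. So $[O]-\sum_{u\in U}[C_u]$ is a
combination of indicator functions of cones of dimension less than $r$. The
duals of those cones contain lines. Also
$C_u^*=\cone(u\gamma_1,\dots,u\gamma_r)$ and
$O^*=\cone(s_\alpha\alpha:\alpha\in\tau)$. Lemma \ref{lem:val} now gives
\[
\sum_{u\in U}\frac{\abs{\det(u\gamma_1,\dots,u\gamma_r)}}{\prod_j(u\gamma_j,x)}
=\frac{\abs{\det\tau}}{\prod_{\alpha\in\tau}s_\alpha(\alpha,x)},
\]
where the right side means $0$ if $\tau$ is not a basis.

Let $x$ lie in the interior of $C_1$. Then each $d_j(u)u\gamma_j$ and each
$\alpha\in\tau$ has positive inner product with $x$. So the identity says that
$\int_V\varphi(\xi)e^{-(\xi,x)}\,d\xi=0$, where
\[
\varphi=\sum_{u\in U}\Bigl(\prod_jd_j(u)\Bigr)
\bigl[\cone\bigl(d_j(u)u\gamma_j:1\le j\le r\bigr)\bigr]
-\Bigl(\prod_{\alpha\in\tau}s_\alpha\Bigr)[\cone(\tau)].
\]
By uniqueness of the Laplace transform, $\varphi$ vanishes almost everywhere.
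It is constant near the generic point $\eta$, and so $\varphi(\eta)=0$.
\end{proof}

\begin{prop}\label{prop:local}
The function
\begin{equation}\label{eq:local}
P_\eta(\lambda)=\sum_{u\in W_i}M(u)\,\eps(u)\,
P\bigl(u^{-1}(\lambda+\overline{s(u)})\bigr)
\end{equation}
is a quasi-polynomial on the whole of $\bar Q$. It agrees with $P$ at all
distant lattice points of a narrow open cone about $\eta$. Hence
$P_\eta=P_{o_i,\eta}$.
\end{prop}

\begin{proof}
Consider the ring of fractions
\begin{equation}\label{eq:frac}
f=\frac g{\prod_{\alpha\in\Phi^+}(1-e^{n\alpha})^{k_\alpha}},
\qquad g\in\mathbb{C}[\bar Q],\quad n\ge1,\quad k_\alpha\ge0.
\end{equation}
For $u\in W_i$ let $\iota_u$ be the expansion homomorphism into the ring of
series supported in finitely many translates of $u\cone(\Phi^+)$. Thus
\[
\iota_u\frac1{1-e^{n\alpha}}=
\begin{cases}
\sum_{l\ge0}e^{ln\alpha},&u^{-1}\alpha>0,\\
-\sum_{l<0}e^{ln\alpha},&u^{-1}\alpha<0.
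\end{cases}
\]
For $f_0=\prod_{\alpha\in\Phi^+}(1-e^\alpha)^{-1}$ we have
$\iota_uf_0=\eps(u)e^{-\overline{s(u)}}\,u(\iota_1f_0)$. So \eqref{eq:local} is
the coefficient of $e^\lambda$ in $\sum_uM(u)\iota_uf_0$. It suffices to prove
the following claim for every fraction $f$: the coefficients of
$\sum_uM(u)\iota_uf$ form a quasi-polynomial, and they agree with those of
$\iota_1f$ far out in a narrow cone about $\eta$.

We first reduce to the case in which $\tau=\{\alpha:k_\alpha>0\}$ is linearly
independent. This is the usual partial fraction argument; compare \cite{SV03}.
Order $\Phi^+$. If $\tau$ is dependent, its elements satisfy an integer relation
$n_0\alpha=\sum_jn_j\alpha^{(j)}$ in which $n_0>0$ and $\alpha$ precedes every
$\alpha^{(j)}$. Then $1-e^{nn_0\alpha}$ lies in the ideal generated by the
$1-e^{n\alpha^{(j)}}$, so that
\[
1=\sum_jg_j\,\frac{1-e^{n\alpha^{(j)}}}{1-e^{nn_0\alpha}}
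\qquad(g_j\in\mathbb{C}[\bar Q]).
\]
Multiply $f$ by this identity. Each resulting term has the form \eqref{eq:frac}
with $nn_0$ in place of $n$. In each term $\sum k_\alpha$ is unchanged and the
vector $(k_\alpha)$ is lexicographically larger. Hence the process stops.

Now let $\tau$ be independent. Then $\iota_uf$ depends only on the signs of
$u^{-1}\alpha$ for $\alpha\in\tau$, and Proposition \ref{prop:cones} applies.

\subsubsection*{Case 1} $\eta\notin\cone(\tau)$.
Here $\sum_uM(u)\iota_uf=0$. The series $\iota_1f$ is supported in finitely many
translates of $\cone(\tau)$, and these miss all distant points of a narrow cone
about $\eta$.

\subsubsection*{Case 2} $\eta\in\cone(\tau)$.
Since $\eta$ is generic, $\tau$ is a basis and $\eta$ is interior to
$\cone(\tau)$. The expansion of $(1-z)^{-k}$ at $0$, minus its expansion at
$\infty$, is $\sum_{l\in\Z}\binom{l+k-1}{k-1}z^l$. Therefore
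\[
\sum_uM(u)\iota_uf
=g\prod_{\alpha\in\tau}\ \sum_{l\in\Z}
\binom{l+k_\alpha-1}{k_\alpha-1}e^{ln\alpha}.
\]
The coefficients of this series form a quasi-polynomial. The coefficient of
$e^\lambda$ is the same as in $\iota_1f$ whenever $\lambda-\mu\in\cone(\tau)$ for
every exponent $\mu$ of $g$. This holds at all distant points of a narrow cone
about $\eta$, and the claim follows.
\end{proof}

We note three consequences. The function $P_\eta$ vanishes off the lattice
generated by $\Phi$. It is identically zero unless $\eta\in\cone(\Phi^+)$. It
does not change when $\eta$ moves without crossing a wall.

\section{A partial theta identity for the affine partition function}
\label{sec:main}

This section contains the proof of Theorem \ref{thm:main}. Let $W^i$ be the set
of $w\in W$ with $w\alpha_j>0$ for all $j\ne i$. Every element of $W$ is uniquely
of the form $wu$ with $w\in W^i$ and $u\in W_i$. Every vertex is $wo_i$ for a
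unique $i$ and a unique $w\in W^i$.

\begin{prop}\label{prop:vertex}
Let $w\in W^i$ and $v=wo_i$. Then $w\Delta_{o_i}^+=\Delta_v^+$, and
\[
\eps(w)=(-1)^{\ell(v)},\qquad
\overline{s(w)}=h(c-v)-\rho_v,\qquad
-(\beta+s(w))(v)=e(\beta,v).
\]
\end{prop}

\begin{proof}
The first assertion follows from the definition of $W^i$. Now let
$\alpha\in\Delta^+$. If $\alpha(v)=0$ then $w^{-1}\alpha>0$. Otherwise
$w^{-1}\alpha$ has the sign of $(w^{-1}\alpha)(o_i)=\alpha(v)$. So $w$ has length
$\ell(v)$.

The simple roots of $\Delta_v^+$ are the $w\alpha_j$ with $j\ne i$, and
\[
(\overline{w\alpha_j},wc-v)=\alpha_j(c)=\frac{\abs{\bar\alpha_j}^2}{2h}.
\]
Hence $wc-v=\rho_v/h$. By \eqref{eq:squad} the gradient of $s(w)$ is
$h(c-wc)=h(c-v)-\rho_v$. The value of $s(w)$ at $v$ is
$\abs{\rho_v}^2/2h-\frac h2\abs{c-v}^2$.
\end{proof}

We can now prove \eqref{eq:main}. Fix $i$ and $w\in W^i$, and put
\[
v=wo_i,\qquad \xi=w^{-1}\eta,\qquad \mu=w^{-1}(\beta+s(w)).
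\]
Let $u\in W_i$. Since $w$ preserves the signs of the roots in $\Delta_{o_i}$, we
have $M_i(wu,\eta)=M_i(u,\xi)$. Since $s(wu)=s(w)+ws(u)$, we have
$K^{wu}(\beta)=\eps(w)K^u(\mu)$. So the terms of \eqref{eq:tele} belonging to $v$
add up to
\begin{equation}\label{eq:coset}
\eps(w)\sum_{u\in W_i}M_i(u,\xi)K^u(\mu).
\end{equation}

The positive roots outside $\Delta_{o_i}$ are exactly the roots with
$\alpha(o_i)>0$. Write
\[
\prod_{\alpha(o_i)>0}(1-e^\alpha)^{-\mult\alpha}=\sum_{\nu\in Q}\psi(\nu)e^\nu.
\]
The function $\psi$ is $W_i$-invariant, and only finitely many $\nu$ with
$\psi(\nu)\ne0$ take a given value at $o_i$. An affine function vanishing at
$o_i$ is determined by its gradient. Hence for every $\mu'\in Q$,
\[
K(\mu')=\sum_{\nu(o_i)=\mu'(o_i)}\psi(\nu)\,P_{o_i}(\bar\mu'-\bar\nu).
\]
Take $\mu'=u^{-1}(\mu+s(u))$, which has the same value at $o_i$ as $\mu$, and
replace $\nu$ by $u^{-1}\nu$. We obtain
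\[
K^u(\mu)=\sum_{\nu(o_i)=\mu(o_i)}\psi(\nu)\,\eps(u)\,
P_{o_i}\bigl(u^{-1}(\bar\mu-\bar\nu+\overline{s(u)})\bigr).
\]
By Proposition \ref{prop:local}, the sum \eqref{eq:coset} equals
\[
\eps(w)\sum_{\nu(o_i)=\mu(o_i)}\psi(\nu)\,P_{o_i,\xi}(\bar\mu-\bar\nu).
\]

Replacing $\beta$ by $\beta+n\delta$ replaces $\mu$ by $\mu+n\delta$. We do this,
multiply by $q^n$ and sum over $n$. The contribution of $v$ to $K_\beta(q)$ is
then
\[
\eps(w)\,q^{-\mu(o_i)}\sum_{\nu(o_i)-\mu(o_i)\in\Z}
\psi(\nu)\,q^{\nu(o_i)}P_{o_i,\xi}(\bar\mu-\bar\nu).
\]
The condition on $\nu$ may be dropped. Indeed, if
$P_{o_i,\xi}(\bar\mu-\bar\nu)\ne0$ then $\mu-\nu$ is an integer combination of
$\delta$ and roots vanishing at $o_i$. By \eqref{eq:Hdef} the contribution is
therefore $\eps(w)q^{-\mu(o_i)}H_{o_i,\xi}(\bar\mu)$. The element $w$ preserves
root multiplicities and carries $\Delta_{o_i}^+$ to $\Delta_v^+$, so this equals
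\[
\eps(w)\,q^{-(\beta+s(w))(v)}H_{v,\eta}\bigl(\bar\beta+\overline{s(w)}\bigr).
\]
By Proposition \ref{prop:vertex} this is the term of \eqref{eq:main} indexed by
$v$. Each coefficient has involved only a finite sum, and so \eqref{eq:main}
is proved.

Next we describe the classes. Call two vertices $v$, $v'$ equivalent if
$v'=\pi v$ for a translation $\pi\in W$, and if the numbers $(\bar\alpha,c-v)$ and
$(\bar\alpha,c-v')$ have the same sign, possibly zero, for each real root
$\alpha$. The translations in $W$ form a lattice of finite index in $W$. The
gradients of the real roots form a finite root system, possibly non-reduced. So
there are finitely many classes, and they have the stated shape.

A root $\alpha\in\Delta_v$ is positive exactly when
$\alpha(c)=(\bar\alpha,c-v)$ is positive. Thus $\pi\Delta_v^+=\Delta_{v'}^+$ for
equivalent vertices. Since $\pi$ preserves gradients and multiplicities, we get
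$\rho_{v'}=\rho_v$ and $H_{v',\eta}=H_{v,\eta}$. Also $\pi w\in W^i$ and
$\eps(\pi)=1$, so $(-1)^{\ell(v')}=(-1)^{\ell(v)}$.

It remains to evaluate $H_{v,\eta}$. Write
\[
P_{v,\eta}(\lambda)=\sum_tt(\lambda)p_t(\lambda),
\]
where $t$ runs over finitely many characters of $\bar Q$ of finite order and the
$p_t$ are polynomials. Let $\Omega$ contain one vector from each pair $\pm a$ of
gradients of real roots. The numbers $\alpha(v)$ with $\bar\alpha=a$ form an
arithmetic progression of rationals \cite[Proposition 6.3]{Ka}, and the
progression for $-a$ is its negative. Let $N_a$ be the set of positive terms of
the progression for $a$. Put
\begin{align*}
J_{a,t}&=\prod_{x\in N_a}\bigl(1-t(a)^{-1}q^x\bigr)
\prod_{x\in N_{-a}}\bigl(1-t(a)q^x\bigr),\\
G_{k,a,t}&=\sum_{l\ge1}l^{k-1}
\Bigl((-1)^k\sum_{x\in N_a}t(a)^{-l}q^{lx}
+\sum_{x\in N_{-a}}t(a)^lq^{lx}\Bigr).
\end{align*}
By the triple product identity $J_{a,t}$ is a theta quotient. The series
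$G_{k,a,t}$ is an Eisenstein series of weight $k$ with its constant term
removed. Let $\partial_a$ denote differentiation in the direction $a$.

\begin{prop}\label{prop:H}
We have
\begin{equation}\label{eq:Hformula}
H_{v,\eta}(\lambda)=\prod_{n\ge1}(1-q^n)^{-\mult(n\delta)}
\sum_t\frac{t(\lambda)}{\prod_{a\in\Omega}J_{a,t}}
\exp\Bigl(\sum_{a\in\Omega}\sum_{k\ge1}G_{k,a,t}\frac{\partial_a^k}{k!}\Bigr)
p_t(\lambda).
\end{equation}
Only derivatives of total order at most $\abs{\Delta_v^+}-r$ contribute.
\end{prop}

\begin{proof}
The imaginary roots have $T_\alpha=1$ and give the first product. Suppose
$\bar\alpha=a$ and put $\zeta=t(a)^{-1}$. Then
$T_\alpha(t\,p)=t\cdot\zeta e^{-\partial_a}p$ for any polynomial $p$, and
\[
-\log\bigl(1-\zeta q^xe^{-\partial_a}\bigr)=-\log(1-\zeta q^x)
+\sum_{k\ge1}\frac{(-\partial_a)^k}{k!}\sum_{l\ge1}l^{k-1}\zeta^lq^{lx}.
\]
Summing over the real roots in \eqref{eq:Hdef} gives \eqref{eq:Hformula}. A
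partition of $\lambda$ is determined by the number of times each non-simple root
is used, and these numbers are $O(\abs\lambda)$. Hence
$\deg p_t\le\abs{\Delta_v^+}-r$.
\end{proof}

The proof of Theorem \ref{thm:main} is now complete.

The algebra $A_2^{(2)}$ shows how nontrivial characters $t$ enter. Let $\alpha$
be the short simple root. The real roots are $\pm\alpha+n\delta$ and
$\pm2\alpha+(2n+1)\delta$. With $\eta=\bar\alpha$, the vertices that contribute
have $\alpha(v)=-m$ or $\alpha(v)=-m-\frac12$, where $m\ge0$. For these
$P_{v,\eta}(b\bar\alpha)$ is $1$ and $\frac12(1+(-1)^b)$ respectively. Equation
\eqref{eq:main} becomes
\begin{align*}
K_{b\alpha}(q)={}&\frac1{(q)_\infty^3(q;q^2)_\infty^2}
\sum_{m\ge0}q^{\frac12m(3m+1)+bm}\\
&-\sum_{m\ge0}
\frac{q^{\frac12(m+1)(3m+1)+b(m+\frac12)}}{2(q)_\infty(q^2;q^2)_\infty^2}
\left(\frac1{(q^{1/2})_\infty^2}-\frac{(-1)^{b+m}}{(-q^{1/2})_\infty^2}\right).
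\end{align*}

\section{Partial theta identities for the partition function of type $A$}
\label{sec:A}

Here we deduce Theorem \ref{thm:A}. For $A_{n-1}^{(1)}$ we take $o_0$ as the
origin and identify $E$ with $V=\{x\in\R^n:\sum x_i=0\}$. Let
$\Phi=\{e_i-e_j:i\ne j\}$, with the usual positive roots $\Phi^+$ and half-sum
$\rho$. Let $P$ be the partition function of $\Phi^+$, and let $P_\eta$ be as in
\eqref{eq:local}. The real roots are the functions $(\alpha,x)+k$ with
$\alpha\in\Phi$ and $k\in\Z$, and the imaginary roots have multiplicity $n-1$.
We have $h=n$ and $c=\rho/n$. The vertices form the weight lattice $X$ of $\Phi$.

For $\gamma\in X$ the coordinates of $\rho+n\gamma$ are distinct. Let
$\sigma=\sigma_\gamma\in S_n$ list their indices so that the coordinates
decrease. We use the convention $(\sigma^{-1}y)_i=y_{\sigma(i)}$. Define
\[
D=\prod_{\alpha\in\Phi}\prod_{k\ge1}\frac{1-q^k}{1-q^kT_\alpha},
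\qquad
R_{\gamma,\eta}(\lambda)=\sgn(\sigma)\,
(DP_{\sigma^{-1}\eta})(\sigma^{-1}\lambda-\rho).
\]

\begin{prop}\label{prop:Ageneral}
For $\beta$ in the root lattice of $\Phi$ and generic $\eta$,
\begin{equation}\label{eq:Ageneral}
(q)_\infty^{n^2-1}K_\beta(q)=\sum_{\gamma\in X}(-1)^{2(\rho,\gamma)}
q^{\frac n2\abs\gamma^2+(\beta+\rho,\gamma)}
R_{\gamma,\eta}(\beta+\rho+n\gamma).
\end{equation}
\end{prop}

\begin{proof}
Put $v=-\gamma$ in \eqref{eq:main}, so that $h(c-v)=\rho+n\gamma$. The gradients
of $\Delta_v^+$ form $\sigma\Phi^+$. Hence $\rho_v=\sigma\rho$ and
$P_{v,\eta}(\lambda)=P_{\sigma^{-1}\eta}(\sigma^{-1}\lambda)$, and $e(\beta,v)$ is
the exponent in \eqref{eq:Ageneral}. The operator in \eqref{eq:Hdef} is
$(q)_\infty^{1-n^2}D$, and it commutes with $S_n$. Finally, for $\alpha\in\Phi^+$
the roots with gradient $\pm\alpha$ contribute $(\alpha,\gamma)$ to $\ell(v)$ if
$(\alpha,\gamma)\ge0$, and $-(\alpha,\gamma)-1$ otherwise. The second case
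occurs exactly when $\sigma^{-1}\alpha<0$. So
$(-1)^{\ell(v)}=(-1)^{2(\rho,\gamma)}\sgn(\sigma)$.
\end{proof}

The walls are the hyperplanes $\sum_{i\in S}x_i=0$, where $S$ is a nonempty
proper subset of $\{1,\dots,n\}$. So $\eta=(1,\dots,1,1-n)$ is generic, and we
use this $\eta$ for the rest of the section. The next formula is due to Baldoni
and Vergne \cite{BV}. We include its short proof.

\begin{prop}\label{prop:nice}
With $x_n=0$ we have
\begin{equation}\label{eq:nice}
P_\eta(\mu)=\Res_{x_1=0}\cdots\Res_{x_{n-1}=0}
\frac{e^{\mu_1x_1+\dots+\mu_{n-1}x_{n-1}}}{\prod_{i<j}(1-e^{x_j-x_i})}.
\end{equation}
\end{prop}

\begin{proof}
Put $z_n=1$. By Cauchy's formula, on circles with
$\abs{z_1}>\dots>\abs{z_{n-1}}>1$,
\[
P(\mu)=\oint\cdots\oint\prod_{i<j}\frac{z_i}{z_i-z_j}
\prod_{i=1}^{n-1}z_i^{\mu_i-1}\frac{dz_i}{2\pi\sqrt{-1}}.
\]
Suppose $\mu_1,\dots,\mu_{n-1}\ge0$, so that there is no pole at any $z_i=0$.
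Integrate over $z_{n-1},\dots,z_1$ in turn. At each step the only pole inside
the contour is at $1$. With $z_i=e^{x_i}$ we obtain the right side of
\eqref{eq:nice}. This is a polynomial in $\mu$, and it agrees with $P$ on a cone
having $\eta$ in its interior. Hence it equals $P_\eta$.
\end{proof}

We now finish the proof of Theorem \ref{thm:A}. A vector of $V$ lies in
$\cone(\Phi^+)$ when all its partial sums are nonnegative. So
$\sigma^{-1}\eta\in\cone(\Phi^+)$ only if $\sigma(n)=n$, and then
$\sigma^{-1}\eta=\eta$. We parametrize $\gamma\in X$ by the integers
$m_i=\gamma_i-\gamma_n$. Since
\[
(\rho+n\gamma)_i-(\rho+n\gamma)_j=j-i+n(m_i-m_j),
\]
we have $\sigma(n)=n$ exactly when all $m_i\ge0$. In that case $\sigma$ is the
permutation described in Theorem \ref{thm:A}.

The operator $T_\alpha$ multiplies the integrand of \eqref{eq:nice} by
$e^{-(\alpha,x)}$. Also
\[
e^{(\rho,x)}\prod_{i<j}(1-e^{x_j-x_i})
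=\prod_{i<j}\bigl(e^{(x_i-x_j)/2}-e^{(x_j-x_i)/2}\bigr).
\]
Comparing with \eqref{eq:Fdef}, we find that
\[
R_{\gamma,\eta}(\lambda)
=\sgn(\sigma)F_n(\lambda_{\sigma(1)},\dots,\lambda_{\sigma(n-1)}).
\]
The coordinates of $\beta+\rho+n\gamma$ are the numbers $\lambda_i$ of the
theorem. Moreover $(\beta,\gamma)=\sum b_im_i$, and
\[
n\abs\gamma^2=\sum_{i<j}(m_i-m_j)^2,\qquad
2(\rho,\gamma)=\sum_{i<j}(m_i-m_j)\equiv(n-1)\abs m\pmod2.
\]
So \eqref{eq:Ageneral} becomes \eqref{eq:A}, and Theorem \ref{thm:A} is proved.

The values of $F_2$ and $F_3$ in \eqref{eq:F234} are immediate. For $n=4$ the two
inner residues leave
\[
F_4=\Res_{x=0}e^{y_1x}
\Bigl(\frac{y_2}{\vartheta(x)^3}+\frac{\vartheta'(x)}{\vartheta(x)^4}\Bigr)
=\Bigl(y_2+\frac{y_1}3\Bigr)\Res_{x=0}\frac{e^{y_1x}}{\vartheta(x)^3}
=\Bigl(y_2+\frac{y_1}3\Bigr)\Bigl(\frac{y_1^2}2+3G_2\Bigr).
\]

\section{Hecke-Rogers identities for string functions}\label{sec:string}

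We return to an arbitrary affine Lie algebra. Let $L(\Lambda)$ be an integrable
highest weight module with $k=(\Lambda,\delta)>0$, and let $\mu\in\Lambda+Q$. Up
to a power of $q$, the \emph{string function} is
\[
S^\Lambda_\mu(q)=\sum_{n\in\Z}\dim L(\Lambda)_{\mu-n\delta}\,q^n .
\]
The Weyl-Kac character formula \cite[Theorem 10.4]{Ka} says that
\begin{equation}\label{eq:WK}
S^\Lambda_\mu(q)=\sum_{w\in W}\eps(w)K_{\beta_w}(q),\qquad
\beta_w=w(\Lambda+\hat\rho)-(\mu+\hat\rho).
\end{equation}
To obtain a convergent double sum from this we let $\eta$ depend on $w$. Fix a
generic $\eta_0$. For $y\in V$ put $\eta(y)=y+t_0\eta_0$, where $t_0>0$ is so
small that $y+t\eta_0$ is generic for $0<t\le t_0$.

\begin{theorem}\label{thm:string}
We have
\begin{equation}\label{eq:string}
S^\Lambda_\mu(q)=\sum_{w\in W}\sum_v\eps(w)(-1)^{\ell(v)}q^{e(\beta_w,v)}
H_{v,\eta(\bar\beta_w)}\bigl(\bar\beta_w+h(c-v)-\rho_v\bigr),
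\end{equation}
and only finitely many pairs $(w,v)$ contribute to each power of $q$. With
$y=wc_\Lambda$, the exponent is
\begin{equation}\label{eq:exponent}
e(\beta_w,v)=\frac{k+h}2\bigl(\abs{v-y}^2-\abs{v-c_\Lambda}^2\bigr)
+\frac h2\abs{v-c}^2-(\Lambda-\mu)(v)-\frac{\abs{\rho_v}^2}{2h}.
\end{equation}
The pairs $(y,v)$ split into finitely many sets, each the part of a lattice coset
that lies in a translated polyhedral cone. On each set the exponent is a
quadratic polynomial of signature $(r,r)$ and the remaining factor is a
quasi-polynomial.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:quad},
\begin{equation}\label{eq:betaw}
\beta_w(x)=(\Lambda-\mu)(x)
-\frac{k+h}2\bigl(\abs{x-y}^2-\abs{x-c_\Lambda}^2\bigr).
\end{equation}
This gives \eqref{eq:exponent}. For any choice of origin the quadratic part is
$\frac12(k+h)\abs{v-y}^2-\frac12k\abs v^2$, which has signature $(r,r)$.

Apply Theorem \ref{thm:main} to each term of \eqref{eq:WK}, with
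$\eta=\eta(\bar\beta_w)$. Suppose that $H_{v,\eta}\ne0$. Then $\eta$ lies in the
cone generated by the gradients of $\Delta_v^+$. The boundary of this cone lies
in the walls, so by the choice of $t_0$ the cone also contains $\bar\beta_w$.
Each generator has positive inner product with $c-v$. Hence
\[
\beta_w(c)-\beta_w(v)=(\bar\beta_w,c-v)\ge0.
\]
By \eqref{eq:edef} and \eqref{eq:betaw} it follows that
\[
e(\beta_w,v)\ge\frac h2\abs{c-v}^2+\frac{k+h}2\abs{c-y}^2-C,
\]
where $C$ is independent of $w$ and $v$. The series $H_{v,\eta}$ contains no
negative powers of $q$. This proves the finiteness, and with it
\eqref{eq:string}.

The point $c_\Lambda$ lies inside the alcove, so $w\mapsto y$ is injective. Its
image is a finite union of lattice cosets, on each of which $\eps(w)$ is
constant. By \eqref{eq:betaw}, $\bar\beta_w$ is an invertible affine function of
$y$. The function $H_{v,\eta(\bar\beta_w)}$ depends only on the class of $v$ and
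on the face of the arrangement of walls that contains $\bar\beta_w$. This gives
the stated decomposition.
\end{proof}

\begin{cor}\label{cor:eta}
In the notation of Section \ref{sec:A}, for every $n\ge2$,
\begin{align*}
(q)_\infty^{n(n-1)}=\sum_{\pi\in S_n}\ \sum_{\nu\in\pi\rho+(n+1)\bar Q}\
\sum_{\gamma\in X}&\sgn(\pi)(-1)^{2(\rho,\gamma)}
R_{\gamma,\eta(\nu-\rho)}(\nu+n\gamma)\\
&\times q^{\frac{\abs\nu^2-\abs\rho^2}{2(n+1)}+(\nu,\gamma)+\frac n2\abs\gamma^2}.
\end{align*}
\end{cor}

\begin{proof}
Take $\Lambda=\mu=\Lambda_0$ for $A_{n-1}^{(1)}$. The string function is
$(q)_\infty^{1-n}$ \cite[Proposition 12.13]{Ka}. Here $c_\Lambda=\rho/(n+1)$. So
$\nu=(n+1)wc_\Lambda$ runs over the cosets shown, and $\eps(w)=\sgn(\pi)$. By
\eqref{eq:betaw},
\[
\beta_w=\nu-\rho-\frac{\abs\nu^2-\abs\rho^2}{2(n+1)}\,\delta .
\]
Now write the inner sum of \eqref{eq:string} in the form \eqref{eq:Ageneral}.
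\end{proof}

For $n=2$ this is a binary indefinite theta series for $(q)_\infty^2$, as in
\eqref{eq:Rogers}.

\section{Concluding remarks}

Sums of local contributions are familiar for finite vector partition functions.
Szenes and Vergne \cite{SV03} expressed the polynomials $p_t$ of Section
\ref{sec:main} as Jeffrey-Kirwan residues \cite{JK}. Their paper \cite{SV10}
explains Paradan's decomposition of a partition function into local terms.
Equation \eqref{eq:main} is in the same spirit, for an infinite arrangement all
of whose cells are simplices. It reduces the affine partition function to the
quasi-polynomials of finitely many finite root systems. These are determined by
\eqref{eq:local}, but they are very large in the exceptional types and we have
not tabulated them.

Partial theta series weighted by the finite Kostant partition function occur in
the work of Creutzig and Milas \cite{CM} on logarithmic $W$-algebras. Bringmann,
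Kaszian, Milas and Nazaroglu \cite{BKMN2} studied the modular properties of such
series. Theorem \ref{thm:main} shows that closely related series govern Verma
modules over every affine Lie algebra.

We leave two questions open. We have not proved that the Eisenstein series in
\eqref{eq:A} are unavoidable when $n\ge4$, although we expect this. Also, the
signs in \eqref{eq:main} suggest an Euler characteristic, and we do not know a
complex of modules that explains them.

\end{document}
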